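\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Lorentzian harmonic map flow]{The harmonic map heat flow into Lorentzian manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic-elliptic flow of Han, Jost, Liu and Zhao for maps from a compact manifold $M$ with boundary into a Lorentzian warped product $N\times\R$. Global existence was known when $M$ is a surface. We prove it in every dimension, for arbitrary data and an arbitrary warping function, when the universal covering of $N$ carries a strictly convex function of subexponential growth. This yields an Eells--Sampson--Hamilton theorem for these Lorentzian targets. If the warping function varies by a factor less than two, no growth condition is needed. One step of the proof is a rigidity theorem: the growth hypothesis holds if and only if $N$ has no focal points.
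\end{abstract}

\maketitle

\section{Introduction}

Let $(M,h)$ be a compact connected Riemannian manifold of dimension $m\ge2$ with nonempty smooth boundary, and let $(N,g_N)$ be a closed connected Riemannian manifold, isometrically embedded in $\R^K$. Harmonic maps from $M$ to $N$ are the critical points of $E(u)=\frac12\int_M|\nabla u|^2$. They solve
\[
\tau(u):=\Delta u+A(u)(\nabla u,\nabla u)=0,
\]
where $A$ is the second fundamental form, with the sign for which $\tau(u)$ is the tangential part of $\Delta u$.

Sigma models and general relativity lead one to allow Lorentzian targets. We consider $N\times\R$ with the static metric $g=g_N-\beta\,d\theta^2$, where $\beta\in C^\infty(N)$ is positive, and we put $\lambda=\min\beta$, $\Lambda=\max\beta$. A map $(u,v):M\to N\times\R$ is harmonic if it is critical for
\[
E_g(u,v)=\frac12\int_M\big(|\nabla u|^2-\beta(u)|\nabla v|^2\big).
\]
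Greco \cite{Gr} constructed such maps on the disk. Their regularity was studied by Isobe \cite{Is}, Zhu \cite{Zh} and Li--Liu \cite{LL}.

For Riemannian targets of nonpositive curvature, the heat flow deforms every map into a harmonic one, in any dimension (Eells--Sampson \cite{ES}, Hamilton \cite{Ha}). The curvature condition was later replaced by the existence of a strictly convex function on the universal covering $\tN$. Ding--Lin \cite{DL} allowed quadratic growth, Li--Zhu \cite{LZ} polynomial growth, and Li--Sun \cite{LS1} growth of order $\exp(\frac14d^{2/m})$. Recently Li--Sun \cite{LS2} removed the growth condition. The last three papers exclude the quasi-harmonic spheres that occur in the blow-up analysis of Lin--Wang \cite{LW}.

Since $E_g$ is indefinite, its gradient flow is not suited to the Lorentzian problem. Han, Jost, Liu and Zhao \cite{HJLZ} introduced instead the system
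\begin{equation}\label{flow}
\begin{cases}
\partial_tu=\tau(u)+\frac12\nabla^N\beta(u)|\nabla v|^2,\\
\Div(\beta(u)\nabla v)=0,
\end{cases}
\end{equation}
with the conditions
\begin{equation}\label{data}
u(\cdot,0)=\phi,\qquad (u,v)=(\phi,\psi)\quad\text{on }\partial M\times[0,T).
\end{equation}
Throughout, $\phi\in C^{2+\alpha}(M,N)$ and $\psi\in C^{2+\alpha}(\partial M)$ are arbitrary, with $0<\alpha<1$. For $m=2$ they proved global existence and subconvergence when the energy is small, and when $\tN$ carries a nonnegative strictly convex function of polynomial growth \cite[Theorems 1.3 and 1.4]{HJLZ}. Bubbling and global weak solutions were treated in \cite{HJLZ2,HLZ}, again for $m=2$. As far as we know, global regularity for $m\ge3$ was open even for hyperbolic $N$.

Two difficulties appear when $m\ge3$. First, the energy is supercritical, and Struwe's monotonicity formula \cite{St} does not carry over directly, because the local energy identity contains the nonlocal quantity $\partial_tv$. Second, the force $\nabla^N\beta|\nabla v|^2$ is a priori barely better than integrable. In \cite[Lemma 2.4]{HJLZ}, bounds for $\nabla v$ in every $L^p$, independent of $u$, are deduced from Meyers' theorem \cite{Me}. That theorem covers only a range of exponents which shrinks to $\{2\}$ as $\Lambda/\lambda\to\infty$, so we do not use that lemma.

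We begin with two statements valid for every $N$ and $\beta$. The class $\mathcal V(T)$ of regular solutions is defined at the end of this section.

\begin{theorem}\label{short}
Problem \eqref{flow}, \eqref{data} has a unique maximal solution $(u,v)\in\mathcal V(T)$, with $0<T\le\infty$. If $|\nabla u|$ is bounded on $M\times[0,T)$, then $T=\infty$.
\end{theorem}

By an \emph{ancient solution} we mean a smooth solution $w:H\times(-\infty,0]\to N$ of $\partial_tw=\tau(w)$ with bounded gradient. Here $H$ is $\R^m$ or $\{x^m\ge0\}$, and in the second case $w$ is required to be constant on $\partial H\times(-\infty,0]$.

\begin{theorem}\label{blow}
Suppose $|\nabla u|$ is unbounded on $M\times[0,T)$. Then there are $t_i\to T$, $r_i\to0$, $y_i\to x_0\in M$ and a nonconstant ancient solution $w$ such that, in coordinates around $x_0$, the maps
\[
(u_i,v_i)(x,t)=(u,v)(y_i+r_ix,\,t_i+r_i^2t)
\]
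satisfy $u_i\to w$, $\nabla u_i\to\nabla w$ and $\nabla v_i\to0$ locally uniformly.
\end{theorem}

Our main results use the following notions.

\begin{definition}
A continuous function $\rho$ on $\tN$ is convex if it is convex along geodesics. It is nondegenerate if it is not constant along any nonconstant geodesic $\R\to\tN$. It has subexponential growth if
\[
\liminf_{R\to\infty}\frac1R\log\Big(1+\sup_{B_R(y_0)}\rho^+\Big)=0
\]
for some $y_0\in\tN$. Following Gordon \cite{Go}, we call $\tN$ convex supporting if each compact subset has a neighborhood carrying a $C^2$ function with positive definite Hessian.
\end{definition}

\begin{theorem}\label{main}
Let $m\ge2$ and $\beta$ be arbitrary. Suppose $\tN$ admits a nondegenerate convex function of subexponential growth. Then the following hold.
\begin{enumerate}
\item The solution of \eqref{flow}, \eqref{data} is global, and
\[
\sup_{t\ge1}\big(\|u(t)\|_{C^{2+\alpha}(M)}+\|v(t)\|_{C^{2+\alpha}(M)}\big)<\infty.
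\]
\item Every sequence $t_i\to\infty$ has a subsequence along which $(u,v)$ converges in $C^2(M)$ to a harmonic map $(u_\infty,v_\infty):M\to N\times\R$ with boundary values $(\phi,\psi)$. The map $u_\infty$ is homotopic to $\phi$ relative to $\partial M$.
\item If $(N,g_N)$ and $\beta$ are real analytic, then $(u(t),v(t))$ converges in $C^2(M)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Strictly convex functions are nondegenerate, so this extends \cite[Theorem 1.4]{HJLZ} to all dimensions. Under an explicit condition on $\beta$, independent of the dimension and of the data, the growth assumption can be dropped.

\begin{theorem}\label{nogrowth}
Suppose $\tN$ is convex supporting. If $\Lambda<2\lambda$, or if $m=2$, then all conclusions of Theorem \ref{main} hold.
\end{theorem}

For $m=2$, global existence in Theorem \ref{nogrowth} is implicit in \cite{HJLZ}, since $N$ contains no harmonic sphere \cite{Go}. Our proof of Theorem \ref{nogrowth} uses the Liouville theorem of \cite{LS2}. The proof of Theorem \ref{main} does not, and it needs no monotonicity formula for \eqref{flow}. It rests on the De Giorgi--Nash theorem, which shows that the force has a bounded heat potential. To use this in a maximum principle we need convex functions on $\tN$ that are both proper and Lipschitz. The next theorem provides them.

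Recall that a manifold has \emph{no focal points} if $(|J|^2)'(t)>0$ for all $t>0$ and all nontrivial Jacobi fields $J$ with $J(0)=0$; see \cite{OS}. If the manifold is also complete and simply connected, then each $d(y,\cdot)$ is convex, and each $d^2(y,\cdot)$ is smooth with positive definite Hessian.

\begin{theorem}\label{rigid}
For every closed $N$ there are $\kappa>0$ and an isometric splitting $\tN=X_1\times X_2$, possibly with a trivial factor, with the following properties. The factor $X_1$ has no focal points. Every convex function $\rho$ on $\tN$ either is constant on each $\{x_1\}\times X_2$, or satisfies $\sup_{B_R(y_0)}\rho\ge e^{\kappa R}$ for all large $R$.

In particular, $\tN$ admits a nondegenerate convex function of subexponential growth if and only if $N$ has no focal points.
\end{theorem}

Thus, for closed targets, the growth hypotheses of \cite{DL,LZ,LS1,HJLZ} and of Theorem \ref{main} all describe the same class. It contains the manifolds of nonpositive curvature, so we obtain the Lorentzian version of Hamilton's theorem.

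\begin{corollary}
If $N$ has nonpositive sectional curvature, or more generally no focal points, then for all $m\ge2$, $\beta$, $\phi$ and $\psi$ there is a harmonic map $(u,v)\in C^{2+\alpha}(M,N\times\R)$ with boundary values $(\phi,\psi)$ and with $u$ homotopic to $\phi$ relative to $\partial M$.
\end{corollary}

We do not know whether the condition $\Lambda<2\lambda$ can be removed from Theorem \ref{nogrowth} when $m\ge3$ and $N$ has focal points.

Section 2 contains the a priori estimates, and Section 3 proves Theorem \ref{short}. In Section 4 we prove Theorem \ref{blow} and two Liouville lemmas. Theorem \ref{rigid} is proved in Section 5, and Theorems \ref{main} and \ref{nogrowth} in Section 6.

\medskip
\noindent\textbf{Notation:} $\mathcal V(T)$ consists of the pairs $(u,v)$ such that $u\in W^{2,1}_p(M\times(0,T'))$ for all $p<\infty$ and $T'<T$, $u\in C^{2+\alpha,1+\alpha/2}_{loc}(M\times(0,T))$, and $v(t)\in C^{2+\alpha}(M)$ for each $t$. We impose no compatibility condition, so $\nabla^2u$ need not be continuous at $\partial M\times\{0\}$. We fix an extension $\psi\in C^{2+\alpha}(M)$ and write $G_s(x)=(4\pi s)^{-m/2}e^{-|x|^2/4s}$. Constants $C$ may depend on $M,N,\beta,\phi,\psi$, but not on time.

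\section{A priori estimates}

We eliminate $v$, as Hardt--Kinderlehrer--Lin \cite{HKL} eliminated the electric potential of a liquid crystal. For positive $a\in C^1(M)$, let $V[a]$ be the solution of $\Div(a\nabla v)=0$ with $v=\psi$ on $\partial M$. Put
\[
W(a)=\frac12\int_Ma|\nabla V[a]|^2,\qquad \mathcal E(u)=E(u)-W(\beta(u)).
\]
We use the linear theory of \cite{GT,Li} freely.

\begin{lemma}\label{ell}
There are $\sigma\in(0,1)$ and $C$ such that, whenever $\lambda\le a\le\Lambda$, the function $v=V[a]$ satisfies
\begin{gather}
\int_{B_r(x)}|\nabla v|^2\le Cr^{m-2+2\sigma}\qquad(x\in M,\ r>0),\label{morv}\\
\|\nabla v\|_\infty\le C(1+\|\nabla a\|_\infty)^{1-\sigma}.\label{gradv}
\end{gather}
On $C^1$-bounded sets of such $a$, the map $V:C^1\to W^{2,p}$ is bounded and Lipschitz for every $p<\infty$.
\end{lemma}

\begin{proof}
The De Giorgi--Nash estimate \cite[Theorem 8.29]{GT} gives $\|v\|_{C^\sigma(M)}\le C$, with $\sigma$ and $C$ independent of $a$. Let $\eta$ be a cut-off function between $B_r(x)$ and $B_{2r}(x)$. Test the equation with $\eta^2(v-v(x))$ if $B_{2r}(x)$ misses $\partial M$, and with $\eta^2(v-\psi)$ otherwise. In both cases the second factor is $O(r^\sigma)$ on $B_{2r}(x)$, and \eqref{morv} follows.

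Next let $r=r_0(1+\|\nabla a\|_\infty)^{-1}$, with $r_0=r_0(M)$ small. When $B_r(x)$ is rescaled to unit size, the equation $\Delta v+\langle\nabla\log a,\nabla v\rangle=0$ has uniformly bounded lower order coefficients. The local $W^{2,p}$ estimate with $p>m$ gives
\[
r|\nabla v(x)|\le C\big(\operatorname{osc}_{B_r(x)}v+r\|\psi\|_{C^2}\big)\le Cr^\sigma,
\]
which is \eqref{gradv}.

Finally, let $v_j=V[a_j]$. The difference $v_1-v_2$ vanishes on $\partial M$ and solves
\begin{equation}\label{diff}
\Div\big(a_1\nabla(v_1-v_2)\big)=\Div\big((a_2-a_1)\nabla v_2\big).
\end{equation}
The energy and global $W^{2,p}$ estimates, applied first to $v_2$ and then to \eqref{diff}, prove the last assertion.
\end{proof}

In the rest of this section, $(u,v)\in\mathcal V(T)$ solves \eqref{flow}, \eqref{data}. We fix $\delta\in(0,1]$ with $2\delta<T$, and constants may depend on $\delta$. The following energy estimate is essentially that of \cite[Section 2]{HJLZ}.

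\begin{lemma}\label{energy}
We have $\frac d{dt}\mathcal E(u)=-\int_M|\partial_tu|^2$ for $t>0$, and
\[
E(u(t))+\int_0^t\!\!\int_M|\partial_tu|^2\le E(\phi)+\Lambda E(\psi).
\]
\end{lemma}

\begin{proof}
Since $V[a]$ minimizes $\int a|\nabla v|^2$, we have $0\le W(\beta(u))\le\Lambda E(\psi)$ and
\[
\int(a_2-a_1)|\nabla V[a_2]|^2\le2W(a_2)-2W(a_1)\le\int(a_2-a_1)|\nabla V[a_1]|^2.
\]
Hence $\frac d{dt}W(\beta(u))=\frac12\int\partial_t(\beta(u))|\nabla v|^2$. Also $\frac d{dt}E(u)=-\int\tau(u)\cdot\partial_tu$. Both assertions follow.
\end{proof}

\begin{lemma}\label{higher}
If $|\nabla u|$ is bounded on $M\times[0,T)$, then the $C^{2+\alpha,1+\alpha/2}$ norm of $u$ on $M\times[\delta,T)$ and $\sup_{t\ge\delta}\|v(t)\|_{C^{2+\alpha}}$ are finite.
\end{lemma}

\begin{proof}
By \eqref{gradv}, $(\partial_t-\Delta)u$ is bounded. The $W^{2,1}_p$ estimates on time intervals of bounded length then bound $u$ and $\nabla u$ in $C^{\alpha,\alpha/2}$. The last assertion of Lemma \ref{ell} gives the same for $\nabla v$. Now apply the parabolic and elliptic Schauder estimates.
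\end{proof}

The next lemma is the main estimate for Theorem \ref{main}. It holds for every $\beta$.

\begin{lemma}\label{lift}
Suppose $N$ has no focal points. Every $x_0\in M$ has a simply connected neighborhood $\Omega'$ such that the lifts to $\tN$ of $u|_{\Omega'\times[t_1-\delta,t_1]}$, for $2\delta\le t_1<T$, have images of uniformly bounded diameter.
\end{lemma}

\begin{proof}
Let $\Omega'\subset\Omega$ be coordinate balls centered at $x_0$, or half-balls if $x_0\in\partial M$, with $\Omega'$ of half the radius. Let $I=[t_1-2\delta,t_1]$ and $Q=\Omega\times I$, and let $\tilde u$ be a lift of $u|_Q$.

\emph{Step 1: an integral bound.} Estimate $d(\tilde u(z),\tilde u(z'))$ by the length of the image of the coordinate segment $(1-s)z+sz'$. Square and integrate, first in $z$ when $s\le\frac12$ and first in $z'$ when $s\ge\frac12$. By Lemma \ref{energy},
\[
\int_Q\int_Qd^2(\tilde u(z),\tilde u(z'))\,dz\,dz'\le C\int_Q\big(|\nabla u|^2+|\partial_tu|^2\big)\le C.
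\]
So there is $y\in\tN$ for which $q=(1+d^2(y,\tilde u))^{1/2}$ satisfies $\int_Q(q^2+|\nabla q|^2)\le C$.

On $(\Omega\cap\partial M)\times I$ the map $\tilde u$ is a time-independent lift of $\phi$, so $q$ has bounded oscillation there. The trace inequality then gives $q\le C_1$ on this set. Put $C_1=0$ if the set is empty.

\emph{Step 2: a pointwise bound.} The function $(1+d^2(y,\cdot))^{1/2}$ is smooth, convex and $1$-Lipschitz. By the chain rule,
\[
(\partial_t-\Delta)q\le C_2|\nabla v|^2,\qquad C_2=\tfrac12\max|\nabla^N\beta|.
\]
Let $\zeta$ solve $(\partial_t-\Delta)\zeta=C_2|\nabla v|^2$ on $M\times I$ with zero initial and boundary values. For $s\le2$, the Dirichlet heat kernel of $M$ is at most $Cs^{-m/2}e^{-d^2(x,x')/Cs}$. Summing \eqref{morv} over the balls $B_{2^j\sqrt s}(x)$, $j\ge0$, we obtain
\[
0\le\zeta\le C\int_0^{2\delta}s^{\sigma-1}\,ds\le C.
\]
The function $(q-\zeta-C_1)^+$ is a weak subsolution of the heat equation on $Q$. It vanishes on $(\Omega\cap\partial M)\times I$ and is at most $q$. Moser's local maximum principle bounds it on $\Omega'\times[t_1-\delta,t_1]$ by $C\|q\|_{L^2(Q)}$. Hence $q\le C$ there.
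\end{proof}

The last two lemmas of this section serve Theorem \ref{nogrowth}. The first is Meyers' argument \cite{Me} with an explicit constant.

\begin{lemma}\label{four}
If $\Lambda<2\lambda$, then $\int_{B_r(x)}|\nabla v|^4\le Cr^{m-4+4\sigma}$ for $x\in M$ and $0<r\le2$.
\end{lemma}

\begin{proof}
Let $P=\nabla\Delta^{-1}\Div$ act on vector fields on $\R^m$, and let $\tilde f,\tilde g$ be the heat extensions of $f,g\in C_c^\infty(\R^m,\R^m)$. For $p\ge2$,
\[
\int\langle Pf,g\rangle=2\int_0^\infty\!\!\int\sum_{i,j}\partial_i\tilde f_j\,\partial_j\tilde g_i
\le2\int_0^\infty\!\!\int|\nabla\tilde f||\nabla\tilde g|\le(p-1)\|f\|_p\|g\|_{p'}.
\]
The equality is Plancherel's theorem, and the last inequality is the embedding theorem of Petermichl--Slavin--Wick \cite{PSW}. So $\|P\|_{L^p\to L^p}\le3$ for $2\le p\le4$.

In coordinates, $\omega=v-\psi$ solves $\Div(\mathsf a\nabla\omega)=\Div f$, where $f$ is bounded and
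\[
\mathsf a=\frac{2\beta(u)}{\Lambda+\lambda}\sqrt{\det h}\,(h^{ij}).
\]
Since $\frac{\Lambda-\lambda}{\Lambda+\lambda}<\frac13$, we can cover $M$ by finitely many charts, flattening $\partial M$, in which the operator norm of $\mathrm{Id}-\mathsf a$ is at most a fixed number less than $\frac13$. In boundary charts we reflect $\omega$ oddly, which preserves these properties.

Rescale a coordinate ball of radius $2r$ to $B_2$, and normalize $\omega$ so that it has mean zero and its gradient is unchanged. If $\eta$ is a cut-off function in a ball $B\subset B_2$, then
\[
\nabla(\eta\omega)=P\big((\mathrm{Id}-\mathsf a)\nabla(\eta\omega)\big)+P(\eta f+\omega\,\mathsf a\nabla\eta)+\nabla\Delta^{-1}\big((\mathsf a\nabla\omega-f)\cdot\nabla\eta\big).
\]
The function $(\mathsf a\nabla\omega-f)\cdot\nabla\eta$ has compact support and mean zero. Let $2\le q\le p\le4$ and $\frac1q-\frac1p<\frac1m$. Then the last two terms are bounded in $L^2\cap L^p$ by $C(1+\|\omega\|_{W^{1,q}(B)})$. As $P(\mathrm{Id}-\mathsf a)$ is a contraction on $L^2$ and on $L^p$, the same bound holds for $\nabla(\eta\omega)$. Finitely many such steps lead from $q=2$ to $p=4$. Scaling back and using \eqref{morv}, we get
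\[
\Big(r^{-m}\int_{B_r}|\nabla\omega|^4\Big)^{1/4}\le C+C\Big(r^{-m}\int_{B_{2r}}|\nabla\omega|^2\Big)^{1/2}\le Cr^{\sigma-1}.
\]
This proves the lemma for small $r$, and a covering gives the rest.
\end{proof}

With this bound, the monotonicity argument of Struwe \cite{St} can be perturbed. See Chen \cite{Ch} for its Dirichlet version in the Riemannian case.

\begin{lemma}\label{mono}
If $\Lambda<2\lambda$ or $m=2$, then $\int_{B_r(x_0)}|\nabla u(t_1)|^2\le Cr^{m-2}$ for all $x_0\in M$, $r>0$ and $2\delta\le t_1<T$.
\end{lemma}

\begin{proof}
By Lemma \ref{energy} we may assume that $\Lambda<2\lambda$ and that $r$ is small. Choose coordinates centered at $x_0$, with $h_{ij}(0)=\delta_{ij}$ and with range $\{|x|<r_0,\ x^m\ge-b\}$ for some $b\ge0$. We can take $r_0$ and the bounds on $h_{ij}$ independent of $x_0$. Let $\eta$ be a cut-off function in this chart, equal to $1$ for $|x|\le r_0/2$. For $t_1-\delta\le t\le t_1$ put
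\begin{gather*}
s=t_1+r^2-t,\qquad \chi=\eta^2G_s,\qquad Y=-\frac{x^i}{2s}\partial_i,\\
U=u-\phi,\qquad e=\tfrac12|\nabla U|^2,\qquad Z=\partial_tU+YU.
\end{gather*}
We have $\partial_te+Ye=\langle\nabla U,\nabla Z\rangle-\langle\nabla_{\nabla U}Y,\nabla U\rangle$. On $\partial M$ we have $U=0$, so $Z\cdot\partial_\nu U=2e\langle Y,\nu\rangle$ for the outer normal $\nu$. Integration by parts, justified by mollifying in $t$, gives
\begin{equation}\label{identity}
\begin{split}
\frac d{dt}\int e\chi={}&-\int|Z|^2\chi+\int Z\cdot(\partial_tU-\Delta U)\chi-\int Z\cdot dU(\nabla\chi-\chi Y)\\
&-\int\langle\nabla_{\nabla U}Y,\nabla U\rangle\chi+\int e\big(\partial_t\chi+\Div(\chi Y)\big)+\int_{\partial M}e\langle Y,\nu\rangle\chi.
\end{split}
\end{equation}
The boundary term is nonpositive because $b\ge0$.

Since $Z+Y\phi$ is tangent to $N$, it is orthogonal to $A(u)(\nabla u,\nabla u)$. Hence
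\[
Z\cdot(\partial_tU-\Delta U)\le C|Z|(1+|\nabla v|^2)+C\frac{|x|}s(1+e).
\]
Apart from terms containing $\eta\nabla\eta$, we also have
\[
|\nabla\chi-\chi Y|\le C\frac{|x|^2}s\chi,\qquad \Big|\nabla Y+\frac{\mathrm{Id}}{2s}\Big|\le C\frac{|x|}s,\qquad|\partial_t\chi+\Div(\chi Y)|\le C\frac{|x|}s\chi.
\]
On the support of $\nabla\eta$, the function $G_s/s$ is bounded. So Young's inequality and Lemma \ref{energy} give, for $\Phi=\int e\chi$,
\[
\frac{d\Phi}{dt}\le\frac\Phi s+C\int\Big(\frac{|x|}s+\frac{|x|^4}{s^2}\Big)(1+e)\chi+C\int|\nabla v|^4\chi+C.
\]
Where $|x|\le s^{2/5}$, the bracket is at most $Cs^{-3/5}$. Elsewhere its product with $G_s$ is bounded. Lemma \ref{four}, applied on balls of radius $\sqrt s$, bounds the last integral by $Cs^{2\sigma-2}$. Therefore
\[
\frac d{dt}(s\Phi)\le Cs^{-3/5}(s\Phi)+Cs^{2\sigma-1}+C.
\]
These powers of $s$ are integrable at $0$, and $s\Phi\le C$ at $t=t_1-\delta$. Gronwall's inequality gives $r^2\Phi(t_1)\le C$, which implies the lemma.
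\end{proof}

\section{Short-time existence}

As in \cite{HJLZ}, the solution is found by a contraction argument.

\begin{proof}[\textbf{Proof of Theorem \ref{short}}]
Let $\pi$ be the nearest point projection onto $N$. Extend $\pi$, $\beta\circ\pi$ and $B=\frac12(\nabla^N\beta)\circ\pi$ smoothly from a tubular neighborhood to $\R^K$, keeping $\lambda\le\beta\le\Lambda$. For $u\in C^1(M,\R^K)$ put
\[
F(u)=-\nabla^2\pi(u)(\nabla u,\nabla u)+B(u)|\nabla V[\beta(u)]|^2.
\]
For $N$-valued maps, \eqref{flow} is the equation $\partial_tu-\Delta u=F(u)$. By Lemma \ref{ell}, $F:C^1\to C^0$ is Lipschitz on bounded sets.

For bounded $f$ on $M\times[0,\epsilon]$, with $\epsilon\le1$, let $Sf$ solve $(\partial_t-\Delta)Sf=f$ with zero initial and boundary values. The $W^{2,1}_p$ estimate with $p$ large and the Sobolev embedding give $\sup_t\|Sf(t)\|_{C^1}\le C\epsilon^{1/4}\|f\|_\infty$. Hence
\[
u\mapsto\phi+S(\Delta\phi+F(u))
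\]
is a contraction of the closed unit ball about $\phi$ in $C([0,\epsilon];C^1(M))$, if $\epsilon$ is small in terms of $\|\phi\|_{C^2}$. The argument of Lemma \ref{higher} shows that the fixed point has the regularity required in $\mathcal V(\epsilon)$. The same contraction estimate, on successive short intervals, gives uniqueness.

After decreasing $\epsilon$, the map $u$ stays in the tubular neighborhood. The normal vector $n=u-\pi(u)$ satisfies
\[
(\partial_t-\Delta)n=B(u)|\nabla v|^2-d\pi(u)F(u)\in T_{\pi(u)}N.
\]
Thus $(\partial_t-\Delta)|n|^2\le0$, and $n=0$ by the maximum principle.

Finally, suppose that $T<\infty$ and $|\nabla u|$ is bounded. By Lemma \ref{higher} we can restart the flow at times close to $T$ with a fixed $\epsilon$. This contradicts maximality.
\end{proof}

\section{Analysis of singularities}

\begin{proof}[\textbf{Proof of Theorem \ref{blow}}]
Choose $t_i\to T$ and $x_i\to x_0$ such that
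\[
r_i^{-1}:=|\nabla u|(x_i,t_i)=\max_{M\times[0,t_i]}|\nabla u|\to\infty.
\]
Take coordinates with $h_{jk}(x_0)=\delta_{jk}$, in which $M$ is $\{x^m\ge0\}$ if $x_0\in\partial M$. Along a subsequence, $d(x_i,\partial M)/r_i$ either tends to infinity or stays bounded. In the first case let $y_i=x_i$. In the second, let $y_i$ be the coordinate projection of $x_i$ to $\partial M$.

The rescaled domains exhaust $H\times(-\infty,0]$, and $(u_i,v_i)$ solves \eqref{flow} for metrics that converge smoothly to the Euclidean one. We have $|\nabla u_i|\le1$, and \eqref{gradv} gives $|\nabla v_i|\le Cr_i^\sigma$. In the second case, the boundary values of $u_i$ tend to $\phi(x_0)$ in $C^2_{loc}$.

So $u_i$ is locally bounded in every $W^{2,1}_p$, up to the boundary. A subsequence converges locally uniformly, together with its gradient, to a solution $w$ of $\partial_tw=\tau(w)$, which is smooth by Schauder theory. The rescaled points $x_i$ stay bounded, so $|\nabla w(\cdot,0)|=1$ somewhere.
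\end{proof}

We now give two conditions under which an ancient solution is constant. Its derivatives are bounded by parabolic estimates, so we may integrate by parts against $G_s$. Put
\[
\Theta(s)=s\int_H|\nabla w|^2G_s,\qquad Z=\partial_tw-\frac{x\cdot\nabla w}{2s},
\]
with $w$ evaluated at time $-s$. In this flat setting, \eqref{identity} with $\eta=1$ and $b=0$ reduces to Struwe's formula
\begin{equation}\label{struwe}
\Theta'(s)=2s\int_H|Z|^2G_s.
\end{equation}
In the first lemma, $\Theta$ is not assumed to be bounded.

\begin{lemma}\label{liou1}
Suppose $\tN$ is convex supporting. An ancient solution whose lift $\tilde w$ has bounded image is constant.
\end{lemma}

\begin{proof}
Let $\rho$ have positive definite Hessian near the closure of the image. Then $f=\rho(\tilde w)$ is bounded, and $(\Delta-\partial_t)f\ge c|\nabla w|^2$ for some $c>0$. Since $\partial_mG_s=0$ on $\partial H$,
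\begin{equation}\label{green}
\frac d{ds}\int_Hf(\cdot,-s)G_s\ge\frac{c\,\Theta(s)}s-C\int_{\partial H}|\partial_mw|G_s.
\end{equation}
The last term is absent if $H=\R^m$. To estimate it on a half-space, integrate the identity
\[
\Div(\partial_mw\cdot\nabla w)-\tfrac12\partial_m|\nabla w|^2=\partial_mw\cdot\partial_tw
\]
against $G_s$. Since $w$ is constant on $\partial H$, this gives
\[
\frac12\int_{\partial H}|\partial_mw|^2G_s+\int_H\frac{x^m}{4s}|\nabla w|^2G_s=-\int_H\partial_mw\cdot Z\,G_s.
\]
By \eqref{struwe}, the right side is at most $s^{-1}(\Theta\Theta')^{1/2}$. As $\int_{\partial H}G_s=(4\pi s)^{-1/2}$, we obtain
\[
\int_{\partial H}|\partial_mw|G_s\le Cs^{-1}(s\Theta\Theta')^{1/4}.
\]

The function $\vartheta(a)=\Theta(e^a)$ is nondecreasing. Integrating \eqref{green} and using H\"older's inequality, we find for all $a<b$ that
\begin{equation}\label{growth}
(b-a)\vartheta(a)\le C+C\int_a^b(\vartheta\vartheta')^{1/4}\le C+C(b-a)^{3/4}\vartheta(b)^{1/2}.
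\end{equation}
If $\vartheta$ were unbounded, the choice $b=a+1$ would give $\vartheta(a+1)\ge3\vartheta(a)$ for all large $a$. But $\vartheta(a)\le Ce^a$, because $\nabla w$ is bounded. So $\vartheta$ is bounded, and letting $b\to\infty$ in \eqref{growth} gives $\vartheta\equiv0$.
\end{proof}

\begin{theorem}[Li--Sun, Theorem 1.2 in \cite{LS2}]\label{lisun}
Let $m\ge2$, and let $N$ be closed with $\tN$ convex supporting. A smooth solution $w:\R^m\times(-\infty,0)\to N$ of $\partial_tw=\tau(w)$ with $\sup_{s>0}\Theta(s)<\infty$ is constant.
\end{theorem}

We need this on half-spaces as well.

\begin{lemma}\label{liou2}
Suppose $\tN$ is convex supporting. An ancient solution is constant if, for some $L$,
\begin{equation}\label{morw}
\int_{B_r(x)\cap H}|\nabla w(t)|^2\le Lr^{m-2}\qquad(x\in H,\ r>0,\ t\le0).
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{morw} bounds $\Theta$, so the case $H=\R^m$ follows from Theorem \ref{lisun}. Let $H$ be a half-space. We claim that $x^m|\nabla w|$ is bounded.

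Otherwise there are $z_k=(x_k,t_k)$ with $R_k=x_k^m|\nabla w(z_k)|\to\infty$. Start at $z=z_k$. Whenever $|\nabla w|$ exceeds $2|\nabla w(z)|$ at a point within distance $R_k/(4|\nabla w(z)|)$ of $z$, move to that point; distances are measured by $|x-x'|+|t-t'|^{1/2}$. The process stops because $\nabla w$ is bounded, and the total displacement is at most $x_k^m/2$. Rescale at the final point so that the gradient there has length $1$. A subsequence converges to a nonconstant ancient solution on $\R^m$ satisfying \eqref{morw}. This is impossible, and the claim follows.

Let $y_0$ be the boundary value of a lift $\tilde w$. Fix $(x,t)$ with $r=x^m>0$, and put $q=d(y_0,\tilde w(\cdot,t))$. Since $q=0$ on $\partial H$, the Poincar\'e inequality and \eqref{morw} give $\int_{B_{r/2}(x)}q^2\le CLr^m$. By the claim, the oscillation of $q$ on $B_{r/2}(x)$ is uniformly bounded. Thus $q(x)\le C$, and Lemma \ref{liou1} applies.
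\end{proof}

\section{Convex functions on the universal covering}

Let $\mathcal C$ be the set of all convex $1$-Lipschitz functions on $\tN$, and define
\[
D(x,y)=\sup_{f\in\mathcal C}\big(f(y)-f(x)\big),\qquad \ell(\xi)=D(x,\exp_x\xi)\quad(\xi\in T_x\tN).
\]
Then $0\le D\le d$, the triangle inequality holds for $D$, and $D(x,\cdot)\in\mathcal C$. Both $D$ and $\ell$ are locally Lipschitz and invariant under deck transformations.

Two known ideas enter below. Playing convexity against the invariance of Liouville measure is in the spirit of Yau \cite{Ya}. Parallel seminorms and their holonomy were used by Ohta \cite{Oh} and Lytchak \cite{Ly} to study affine maps into metric spaces.

\begin{lemma}\label{parallel}
The function $\ell$ is positively homogeneous of degree one and invariant under parallel transport.
\end{lemma}

\begin{proof}
\emph{Step 1: the geodesic flow.} Let $g^t$ be the geodesic flow on the compact unit tangent bundle $SN$. For $t>0$, convexity and the triangle inequality give
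\[
2\ell(t\xi)\le\ell(2t\xi)\le\ell(t\xi)+\ell(t\,g^t\xi).
\]
The two outer expressions have the same integral over $SN$ with respect to Liouville measure. By continuity, both inequalities are equalities everywhere. Since $\ell(t\xi)/t$ is nondecreasing in $t$, the first equality shows that it is constant. The second then shows that $\ell\circ g^t=\ell$.

\emph{Step 2: horizontal derivatives.} Suppose $\ell$ is differentiable at a nonzero $\xi\in T_x\tN$. Let $\ell_h,\ell_v\in T_x^*\tN$ be its horizontal and vertical derivatives there. By homogeneity, $\ell$ is differentiable at $r\xi$, with derivatives $r\ell_h$ and $\ell_v$.

For small $r>0$ let $y=\exp_x(r\xi)$. Near $x$, let $\zeta(z)=\exp_z^{-1}y$ and $f(z)=D(z,y)=\ell(\zeta(z))$. Since $\nabla\zeta=-\mathrm{Id}+O(r^2)$ at $x$, the chain rule gives
\begin{equation}\label{chain}
df_x=r\ell_h-\ell_v+O(r^2).
\end{equation}
On the other hand, $f(x)-f(\exp_xs\eta)\le s\ell(\eta)$ for $s>0$, by the triangle inequality. By Step 1, equality holds if $\eta=\xi$ and $s<r$. So the function $\eta\mapsto\ell(\eta)+df_x(\eta)$ on $T_x\tN$ has a minimum at $\xi$, and $df_x=-\ell_v$. Comparing with \eqref{chain} and letting $r\to0$, we get $\ell_h=0$.

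By Rademacher's theorem, the horizontal derivative of $\ell$ vanishes almost everywhere. Being locally Lipschitz, $\ell$ is constant along the flow of the horizontal lift of any vector field. This proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rigid}}]
In the de Rham decomposition of $\tN$, let $X_1$ be the product of the Euclidean factor and of the irreducible factors without focal points. Let $X_2$ be the product of the other factors. Jacobi fields split along a product, so $X_1$ has no focal points. By uniqueness of the decomposition, deck transformations preserve the splitting $X_1\times X_2$.

\emph{Step 1: every $f\in\mathcal C$ is constant along $X_2$.} Let $X$ be an irreducible factor of $X_2$. By the Berger--Simons theorem \cite{Si}, either $X$ is a symmetric space or its holonomy group is transitive on the unit sphere.

If $X$ is symmetric, it is compact, since spaces of noncompact type have no focal points. Convex functions on $X$ are then constant.

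In the transitive case, Lemma \ref{parallel} gives a constant $c\ge0$ with $\ell(\xi)=c|\xi|$ for all $\xi$ tangent to $X$. Suppose $c>0$. Using minimizing geodesics, we see that $D=c\,d$ on each copy of $X$. Hence $d(x,\exp_x\xi)=|\xi|$ for every $\xi\in TX$, so $X$ has no cut or conjugate points. Moreover, every distance function of $X$ is convex.

Let $J$ be a nontrivial normal Jacobi field along a unit speed geodesic $\gamma$ in $X$, with $J(0)=0$, and let $t>0$. Let $J_1$ be the Jacobi field with $J_1(-1)=0$ and $J_1(t)=J(t)$. The index lemma on $[-1,t]$, applied to $J$ extended by zero, gives
\[
\langle J,J'\rangle(t)>\langle J_1,J_1'\rangle(t)=\nabla^2d(\gamma(-1),\cdot)\big(J(t),J(t)\big)\ge0.
\]
So $X$ has no focal points, contrary to its choice. Thus $c=0$, which means that every $f\in\mathcal C$ is constant along $X$.

\emph{Step 2: doubling of slopes.} For a convex function $\rho$ on $\tN$ that depends only on $x_2$, put
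\[
o_\rho(x)=\max_{\overline B_1(x)}\rho-\rho(x).
\]
By convexity, $\rho(y)-\rho(x)\le o_\rho(x)\,d(x,y)$ whenever $d(x,y)\le1$. We claim that there is $k$, depending only on $N$, such that if $o_\rho(x)>0$, then $o_\rho(x')>2o_\rho(x)$ for some $x'\in B_k(x)$.

If not, after normalizing there are such functions $\rho_k$ and points $z_k$ with
\[
\rho_k(z_k)=0,\qquad o_{\rho_k}(z_k)=\tfrac12,\qquad o_{\rho_k}\le1\quad\text{on }B_k(z_k).
\]
Using deck transformations, we may keep $z_k$ in a compact set. A subsequence of $\rho_k$ then converges locally uniformly to a nonconstant element of $\mathcal C$ that depends only on $x_2$. This contradicts Step 1.

\emph{Step 3: growth.} Let $\rho$ be convex and nonconstant on $\{a\}\times X_2$. Put $\rho_1(x_1,x_2)=\rho(a,x_2)$, and choose $x\in\{a\}\times X_2$ with $o_{\rho_1}(x)>0$. Convexity gives $\rho_1\ge-C(1+d(x,\cdot))$. Applying Step 2 $j$ times, we obtain
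\[
\sup_{B_{jk+1}(x)}\rho\ge\sup_{B_{jk+1}(x)}\rho_1\ge2^jo_{\rho_1}(x)-C(1+jk).
\]
This proves the alternative for any $\kappa<k^{-1}\log2$.

A nondegenerate convex function of subexponential growth therefore forces $X_2$ to be a point. Conversely, if $N$ has no focal points, then $d^2(y_0,\cdot)$ is such a function.
\end{proof}

Theorem \ref{nogrowth} covers targets that Theorem \ref{main} does not. Consider a torus with the metric $dx^2+f(x)^2dy^2$, where $f>0$ is periodic and nonconstant. It has conjugate points by E.~Hopf's theorem. On its universal covering let $\rho=e^{cy+k(x)}$, where $(f^2k')'=1+f'^2$. Then
\[
\rho^{-1}\nabla^2\rho=\begin{pmatrix}f^{-2}+(k'-f'/f)^2&c(k'-f'/f)\\ c(k'-f'/f)&c^2+ff'k'\end{pmatrix}.
\]
On any compact set this matrix is positive definite once $c$ is large. So the covering is convex supporting.

\section{Global existence and convergence}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
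\emph{Step 1: the gradient bound.} By Theorem \ref{rigid}, $N$ has no focal points. In particular $\tN$ is convex supporting. Suppose $|\nabla u|$ is unbounded on $M\times[0,T)$. Take $u_i$, $x_0$ and $w$ from Theorem \ref{blow}, and $\Omega'$ from Lemma \ref{lift}.

For large $i$, a given compact convex subset of $H\times(-\infty,0]$ corresponds to a subset of $\Omega'\times[t_i-\delta,t_i]$. On it, suitable lifts of $u_i$ converge uniformly to a lift of $w$. By Lemma \ref{lift}, the lift of $w$ has bounded image. Lemma \ref{liou1} shows that $w$ is constant, a contradiction.

\emph{Step 2: global existence and subconvergence.} Theorem \ref{short} and Lemma \ref{higher} now give (1). The function $\partial_tu$ is uniformly continuous for $t\ge1$, and it is square integrable by Lemma \ref{energy}. So it tends to zero uniformly. By the Arzel\`a--Ascoli theorem, each sequence $(u(t_i),v(t_i))$ has a subsequence converging in $C^2$, and the limit is harmonic with boundary values $(\phi,\psi)$. The flow up to a large time $t_i$, followed by the short geodesic homotopy to $u_\infty$, is a homotopy relative to $\partial M$. This proves (2).

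\emph{Step 3: a gradient inequality.} For (3) we follow Simon's method \cite{Sim}. We may take the embedding of $N$ to be analytic \cite{Na}. Fix a limit $u_\infty$ and $p>m$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of sections of $u_\infty^*TN$ of class $W^{2,p}\cap W_0^{1,p}$ and $L^p$, respectively. The $L^2$ product gives embeddings $\mathcal X\subset\mathcal Y\subset\mathcal X^*$.

In this setting, \cite[Theorem 2]{FM} says the following. Suppose that $\mathcal F$ is a $C^2$ function near $0\in\mathcal X$, that its $L^2$ gradient $\mathcal M$ is an analytic map into $\mathcal Y$, that $\mathcal M(0)=0$, and that $\mathcal M'(0)$ is Fredholm of index zero. Then $|\mathcal F(\xi)-\mathcal F(0)|^\gamma\le C\|\mathcal M(\xi)\|_{\mathcal Y}$ near $0$, for some $\gamma\in[\frac12,1)$.

We apply this to $\mathcal F(\xi)=\mathcal E(u_\xi)$, where $u_\xi=\pi(u_\infty+\xi)$. With $F$ as in Section 3,
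\[
\mathcal M(\xi)=-d\pi(u_\infty)\,d\pi(u_\infty+\xi)^*\big(\Delta u_\xi+F(u_\xi)\big).
\]
This map is analytic, because $W^{2,p}\subset C^1$ is a Banach algebra and $V[a]$ is obtained by inverting an operator that is linear in $a$. The operator $\mathcal M'(0)$ is the Dirichlet connection Laplacian plus an operator bounded from $C^1$ to $L^p$. The latter is compact on $\mathcal X$, so $\mathcal M'(0)$ is Fredholm of index zero. Thus there is a $C^2$ neighborhood $\mathcal O$ of $u_\infty$ such that
\begin{equation}\label{loj}
\big(\mathcal E(u(t))-\mathcal E(u_\infty)\big)^\gamma\le C\|\partial_tu(t)\|_{L^p}\qquad\text{whenever }u(t)\in\mathcal O.
\end{equation}

\emph{Step 4: convergence.} The difference $\omega(t)=u(t+\epsilon)-u(t)$ vanishes on $\partial M$. By (1) and the $W^{1,q}$ estimate for \eqref{diff}, whose coefficient is now uniformly Lipschitz,
\[
\|(\partial_t-\Delta)\omega(t)\|_{L^q}\le C_q\|\omega(t)\|_{W^{1,q}}\qquad(2\le q<\infty,\ t\ge1).
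\]
The energy estimate and finitely many $W^{2,1}_q$ estimates, with cut-offs in time, give $\|\omega(t)\|_\infty\le C\|\omega\|_{L^2(M\times[t-1,t])}$ for $t\ge2$. Dividing by $\epsilon$ and letting $\epsilon\to0$, we get the same bound for $\partial_tu$.

Fix $t_*\ge2$. Put $a_j=\mathcal E(u(t_*+j))-\mathcal E(u_\infty)\ge0$ and $d_j=(a_j-a_{j+1})^{1/2}$. By Lemma \ref{energy}, $d_j$ bounds the $L^2$ length of the flow on $[t_*+j,t_*+j+1]$. If $u(t_*+j)\in\mathcal O$, then \eqref{loj} and the bound for $\partial_tu$ give $a_j^\gamma\le Cd_{j-1}$. By concavity, $d_j^2\le Ca_j^\gamma(a_j^{1-\gamma}-a_{j+1}^{1-\gamma})$. Hence
\[
d_j\le\tfrac12d_{j-1}+C\big(a_j^{1-\gamma}-a_{j+1}^{1-\gamma}\big).
\]
So $\sum_{j=0}^Jd_j\le d_{-1}+Ca_0^{1-\gamma}$, as long as $u(t_*),\dots,u(t_*+J)\in\mathcal O$.

By (1), $u(t)$ lies in $\mathcal O$ once it is close enough to $u_\infty$ in $L^2$. Choose $t_*$ so that $\|u(t_*)-u_\infty\|_{L^2}$, $d_{-1}$ and $a_0$ are small. By induction, $u(t_*+j)\in\mathcal O$ for all $j\ge0$, and the flow has finite length in $L^2$. Together with (1) and Lemma \ref{ell}, this proves (3).
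\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nogrowth}}]
If $|\nabla u|$ were unbounded, Theorem \ref{blow} would give a nonconstant ancient solution. The bound of Lemma \ref{mono} is scale invariant, so this solution would satisfy \eqref{morw}. That contradicts Lemma \ref{liou2}. Hence $|\nabla u|$ is bounded, and Steps 2--4 of the preceding proof apply unchanged.
\end{proof}

\end{document}
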